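\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Fvol}{Fvol}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\e}{e}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\CC{\mathcal{C}}
\def\HH{\mathcal{H}}

\begin{document}

\title{The degree formula and semi-continuity for F-volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the F-volume of a strongly F-regular singularity is multiplied by the degree in a finite quasi-\'etale cover. This solves a problem posed by Xu and Zhuang. The formula holds in every prime characteristic, and it extends to crepant covers of pairs that need not be Galois or separable. We also prove that the normalized F-volume is lower semi-continuous on a variety, non-closed points included.
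\end{abstract}

\maketitle

\section{Introduction}

All rings in this article are commutative, Noetherian and F-finite of prime characteristic $p$, and $q$ stands for $p^e$. Let $(R,\m)$ be a normal local domain of dimension $d\geq 1$, and let $\Delta$ be an effective $\mathbb{R}$-divisor such that $(R,\Delta)$ is strongly F-regular. The \emph{F-volume} of the pair is
\[
\Fvol(R,\Delta)=\inf\{\fpt(\fa)^d\e(\fa)\mid \fa \text{ is } \m\text{-primary}\},
\]
where $\fpt(\fa)$ is the F-pure threshold with respect to $(R,\Delta)$, and $\e(\fa)$ is the Hilbert-Samuel multiplicity. The definition is due to Y.~Liu (see \cite[Definition 6.17]{LLX}). In characteristic zero, the same expression with log canonical thresholds computes the normalized volume of a klt singularity. Trung and Truong recently proved that the normalized volume is the limit of the F-volumes of the reductions modulo $p$ \cite{TT}. Our purpose is to establish two basic properties of the F-volume in a fixed characteristic.

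The first property concerns finite covers. In a cover that is \'etale in codimension one, a volume should be multiplied by the degree. For the normalized volume this is a theorem of Xu and Zhuang \cite{XZ21}, extended to all finite crepant covers by Z.~Liu \cite{Liu}. For the F-signature it is due to Carvajal-Rojas, Schwede and Tucker \cite{CST}, and to Carvajal-Rojas in the inseparable case \cite{CR}. Xu and Zhuang pose the corresponding statement for the F-volume as an open problem in \cite[Section 4.3]{XZ26}.

We solve this problem, for a larger class of covers. If $R\subseteq S$ is a finite extension of normal domains, write $[S:R]$ for its degree and $\pi$ for the map on spectra. A non-zero $T\in\Hom_R(S,R)$ determines an effective divisor $D_T$ on $\Spec(S)$. When $T$ is the trace of a separable extension, $D_T$ is the ramification divisor.

\begin{Theoremx}[See Theorem \ref{degree} and Corollary \ref{separable}]\label{A}
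Let $(R,\m,k)\subseteq(S,\n,l)$ be a finite extension of normal local domains, and let $(R,\Delta)$ be strongly F-regular. Let $0\ne T\in\Hom_R(S,R)$ satisfy $T(\n)\subseteq\m$, and assume that $\Delta_S=\pi^*\Delta-D_T$ is effective. Then
\[
[l:k]\,\Fvol(S,\Delta_S)=[S:R]\,\Fvol(R,\Delta).
\]
In particular, this holds with $\Delta_S=\pi^*\Delta$ if $R\subseteq S$ is \'etale in codimension one.
\end{Theoremx}

Combining \cite{XZ21,Liu} with \cite{TT} gives such a formula only in the limit $p\to\infty$, and only for covers that come from characteristic zero. Theorem \ref{A} is exact for each $p$.

The second property concerns the variation of the F-volume from point to point. For a prime $P$ of height $h\geq1$ we set $\theta(P)=\Fvol(R_P,\Delta_P)/h^h$, and we set $\theta(0)=1$.

\begin{Theoremx}[See Theorem \ref{lsc}]\label{B}
Let $R$ be a normal domain of finite type over an algebraically closed field, and let $(R,\Delta)$ be strongly F-regular. Then
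\begin{enumerate}
\item The function $\theta:\Spec(R)\to\mathbb{R}$ is lower semi-continuous.
\item If $Q\subseteq P$, then $\theta(P)\leq\theta(Q)$.
\item The function $\theta$ has a positive minimum, attained at a maximal ideal.
\end{enumerate}
\end{Theoremx}

Lower semi-continuity of the normalized volume is a theorem of Blum and Liu \cite{BL}. See \cite{Kim} for the normalized volume at non-closed points.

The theory in characteristic zero rests on valuations, and no valuative description of the F-volume is available \cite[Section 4.3]{XZ26}. We work instead with ideals. The uniform convergence step in the proof of Theorem \ref{B} follows the strategy by which De Stefani, Polstra and Yao globalize Frobenius Betti numbers and the F-splitting ratio \cite[Sections 3 and 6]{DSPY}. They compare modules through maps that compose to multiplication by one fixed element, and they bound the resulting errors uniformly. The uniformity lets them exchange a limit with an extremum, and it carries semi-continuity to the limit. Their extremum is taken over prime ideals, while ours is taken over $\m$-primary ideals.

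Other ingredients also have earlier sources. In Section \ref{S3} we show that any two ideals which almost compute the infimum are close to each other. This uses the sum of two filtrations from \cite{XZ21}, and is a quantitative form of the convexity of multiplicities of Blum, Liu and Qi \cite{BLQ}. In Section \ref{S5} we replace multiplicities by colengths on a Hilbert scheme, as in \cite{BL}. An approximation by ideals of bounded colength, for the reductions modulo $p$ of one complex singularity, is proved in \cite{TT}. The use of a Jacobian element to clear the denominators of differential operators appears in \cite{LP,AA}.

\section{Background on F-volume of local rings}\label{S2}

We write $F^e_*M$ for the restriction of scalars of $M$ along the $e$-th Frobenius map, and $\lambda_R$ for length over $R$. For a normal domain $R$ and an effective divisor $\Delta$, let
\[
\CC_e(R,\Delta)=\Hom_R(F^e_*R(\lceil(q-1)\Delta\rceil),R)\subseteq\Hom_R(F^e_*R,R).
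\]
These modules commute with localization. If $\varphi\in\CC_e(R,\Delta)$ and $\psi\in\CC_{e'}(R,\Delta)$, then $\varphi\circ F^e_*\psi\in\CC_{e+e'}(R,\Delta)$.

Now let $(R,\m)$ be local, of dimension $d\geq1$. For $e\geq1$ the $e$-th splitting ideal is
\[
I_e=I_e(R,\Delta)=\{r\in R\mid\varphi(F^e_*r)\in\m\text{ for all }\varphi\in\CC_e(R,\Delta)\}.
\]
It contains $\m^{[q]}$. The pair is \emph{strongly F-regular} if $\bigcap_eI_e=0$. By \cite[Theorem 3.18]{BST}, this holds if and only if the F-signature $s(R,\Delta)=\limsup_e\lambda_R(R/I_e)/q^d$ is positive. A non-local pair is strongly F-regular if all its localizations are.

Assume that $(R,\Delta)$ is strongly F-regular. For an $\m$-primary ideal $\fa$, the F-pure threshold is $\fpt(\fa)=\sup\{n/q\mid \fa^n\not\subseteq I_e\}$. Thus, for $\tau\geq0$,
\begin{equation}\label{closed}
\fpt(\fa)\leq\tau\quad\Longleftrightarrow\quad\fa^{\lfloor\tau q\rfloor+1}\subseteq I_e\text{ for all }e.
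\end{equation}
Comparing colengths in (\ref{closed}) gives $\Fvol(R,\Delta)\geq d!\,s(R,\Delta)>0$. The next two lemmas are standard (cf.\ \cite{TW,BST}), and we include their short proofs.

\begin{Lemma}\label{fpt}
We have
\[
\fpt(\fa)=\inf\{t>0\mid\text{there is } 0\ne z\in R\text{ with }z\fa^{\lceil tq\rceil}\subseteq I_e\text{ for all }e\}.
\]
\end{Lemma}

\begin{proof}
If $t>\fpt(\fa)$, then $z=1$ works. If $t<\fpt(\fa)$, there are $e$, $n>tq$, $f\in\fa^n$ and $\varphi\in\CC_e(R,\Delta)$ with $\varphi(F^e_*f)=1$. Given $z\neq0$, choose $e'$ and $\psi\in\CC_{e'}(R,\Delta)$ with $\psi(F^{e'}_*z)=1$, and let $q'=p^{e'}$. The map $\varphi\circ F^e_*\psi$ sends $F^{e+e'}_*(zf^{q'})$ to $1$. Hence $z\fa^{\lceil tqq'\rceil}\not\subseteq I_{e+e'}$.
\end{proof}

It is enough to test the containment for $e\gg0$, since we may multiply $z$ by non-zero elements of the remaining ideals $I_e$.

\begin{Lemma}\label{base}
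Let $(R,\m)\to(S,\n)$ be a flat local map of normal domains, under which the components of $\Delta$ pull back to reduced divisors. Let $\Delta_S$ be the pullback of $\Delta$.
\begin{enumerate}
\item If $\n=\m S$, then $I_e(S,\Delta_S)=I_eS$.
\item If $S=R[[y]]$, then $I_e(S,\Delta_S)=I_eS+(y^q)$.
\end{enumerate}
In both cases, $(S,\Delta_S)$ is strongly F-regular if and only if $(R,\Delta)$ is.
\end{Lemma}

\begin{proof}
Let $E$ be the injective hull of $R/\m$, with socle generator $\eta$. By Matlis duality, $F^e_*I_e$ is the annihilator of $\eta\otimes F^e_*1$ in $E\otimes_RF^e_*R(\lceil(q-1)\Delta\rceil)$. In case (1), the injective hull of $S/\n$ is $E\otimes_RS$, with socle generator $\eta\otimes1$, and annihilators of elements commute with flat base change. Case (2) follows from the decomposition $F^e_*S=\bigoplus_{0\leq i<q}(F^e_*R\otimes_RS)F^e_*y^i$. In both cases the F-signature is unchanged.
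\end{proof}

In case (1), extension of ideals preserves both $\fpt$ and $\e$. In particular, the F-volume does not change under completion.

\begin{Remark}
If $\fa$ has $r$ generators, then $\fa^{(n+r)q}\subseteq(\fa^n)^{[q]}\subseteq\fa^{nq}$. It follows that replacing $\e(\fa)$ by the Hilbert-Kunz multiplicity in the definition of $\Fvol$ only divides the infimum by $d!$. Theorem \ref{A} therefore holds for that variant as well.
\end{Remark}

\section{Uniform bounds and almost minimizing ideals}\label{S3}

In this section, $(R,\m,k)$ is a normal local domain of dimension $d\geq1$, the pair $(R,\Delta)$ is strongly F-regular, and $A\supseteq R$ is a module-finite domain. We will need to take for $A$ a normal closure of a cover, so we do not assume that $A$ is local or F-regular.

Call an ideal $\fa\subseteq A$ \emph{cofinite} if $\sqrt\fa=\sqrt{\m A}$. For such an ideal, let $\e_R(\fa)=\lim_nd!\,\lambda_R(A/\fa^n)/n^d$, and define
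\[
c_A(\fa)=\inf\{t>0\mid\text{there is } 0\ne z\in A\text{ with }z\fa^{\lceil tq\rceil}\subseteq I_eA\text{ for all }e\}.
\]
This is finite, because $\m^{[q]}\subseteq I_e$. We set
\[
V_A=\inf\{c_A(\fa)^d\e_R(\fa)\mid\fa\subseteq A\text{ is cofinite}\}.
\]
By Lemma \ref{fpt}, we have $c_R=\fpt$ and $V_R=\Fvol(R,\Delta)$.

\begin{Lemma}\label{threshold}
Let $\fa,\fb\subseteq A$ be cofinite, and let $n\geq1$.
\begin{enumerate}
\item We have $c_A(\fa^n)=c_A(\fa)/n$. If $\fa$ lies in the integral closure of $\fb$, then $c_A(\fa)\leq c_A(\fb)$.
\item The ideal $\fc_n=\sum_{i+j=n}\fa^i\cap\fb^j$ satisfies $c_A(\fc_n)\leq(c_A(\fa)+c_A(\fb))/n$. In particular, $c_A(\fa+\fb)\leq c_A(\fa)+c_A(\fb)$.
\item If $\fd\subseteq R$ is $\m$-primary, then $c_A(\fd A)=\fpt(\fd)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Changing the exponents $\lceil tq\rceil$ by a bounded amount does not affect $c_A(\fa)$, since $z$ can be multiplied by a power of a non-zero element of $\fa$. This gives (1), because in the second claim there is $r$ with $\fa^{i+r}\subseteq\fb^i$ for all $i$.

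For (2), let $t>c_A(\fa)$ and $t'>c_A(\fb)$, and let $m=\lceil(t+t')q/n\rceil$. If $i+j=nm$, then $i\geq tq$ or $j\geq t'q$. Hence $\fc_n^m\subseteq\fc_{nm}\subseteq\fa^{\lceil tq\rceil}+\fb^{\lceil t'q\rceil}$, and the claim follows.

For (3), the inequality $\leq$ is clear. Suppose that $z\fd^{\lceil tq\rceil}\subseteq I_eA$ for all $e$. Choose $\psi\in\Hom_R(A,R)$ with $\psi(z)\ne0$. Then $\psi(z)\fd^{\lceil tq\rceil}\subseteq I_e$ for all $e$.
\end{proof}

As in \cite[Section 3]{DSPY}, we now compare $F_*A$ with a free module. By a theorem of Kunz, $F_*A$ has rank $p^d[k:k^p]$ over $A$. Fix a free submodule of this rank, and let $Q$ be the quotient. Since $Q$ is torsion, there is $C_Q$ such that $\lambda_R(Q/\m^NQ)\leq C_QN^{d-1}$ for all $N\geq1$. Estimates of the following type go back to Tucker \cite{Tucker}.

\begin{Lemma}\label{uniform}
Suppose that $\m$ is generated by $r$ elements, and let $C=C_Qr^{d-1}$. For every $N\geq1$ and every cofinite ideal $\fa\supseteq\m^NA$, we have
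\[
\e_R(\fa)\leq d!\left(\lambda_R(A/\fa)+CN^{d-1}\right).
\]
\end{Lemma}

\begin{proof}
We have $\m^{rqN}\subseteq(\m^{[q]})^N\subseteq\fa^{[q]}$. Tensor the sequence defining $Q$ with $A/\fa^{[q]}$, count lengths, and divide by $[k:k^p]$. This gives
\[
\lambda_R(A/\fa^{[pq]})\leq p^d\lambda_R(A/\fa^{[q]})+C_Q(rqN)^{d-1}.
\]
Divide by $(pq)^d$ and sum over $q=1,p,p^2,\ldots$. We obtain $\lambda_R(A/\fa^{[q]})/q^d\leq\lambda_R(A/\fa)+CN^{d-1}$ for all $q$. Since $\fa^{[q]}\subseteq\fa^q$, the Lemma follows by letting $q\to\infty$.
\end{proof}

By a \emph{filtration} we mean a chain $A=\fa_0\supseteq\fa_1\supseteq\cdots$ such that, for some $N$ and all $i\geq1$, the ideal $\fa_i$ is cofinite and contains $\m^{Ni}$. For $0<u<1$, let
\begin{equation}\label{series}
H(\fa_\bullet;u)=\sum_{i\geq0}\lambda_R(\fa_i/\fa_{i+1})u^i=(1-u)\sum_{i\geq0}\lambda_R(A/\fa_{i+1})u^i.
\end{equation}
Recall that $(1-u)^{d+1}\sum_ii^du^i\to d!$ as $u\to1$. For the filtration $\fa^\bullet$ by the powers of a cofinite ideal, this gives $(1-u)^dH(\fa^\bullet;u)\to\e_R(\fa)$. The uniform bound converts an infimum over ideals into a lower bound for arbitrary filtrations.

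\begin{Lemma}\label{lower}
Let $\fa_\bullet$ be a filtration, and let $t>0$ and $v\geq0$. Assume that $c_A(\fa_i)\leq t/i$ and $c_A(\fa_i)^d\e_R(\fa_i)\geq v$ for all $i\geq1$. Then
\[
\liminf_{u\to1}\ t^d(1-u)^dH(\fa_\bullet;u)\geq v.
\]
\end{Lemma}

\begin{proof}
The assumptions give $\e_R(\fa_i)\geq vi^d/t^d$. By Lemma \ref{uniform}, $\lambda_R(A/\fa_i)\geq vi^d/(d!\,t^d)-C(Ni)^{d-1}$. Now use (\ref{series}).
\end{proof}

The next result is the main point of this section. It says that two ideals which almost compute $V_A$ have almost the same powers.

\begin{Proposition}\label{close}
Let $\fa,\fb\subseteq A$ be cofinite ideals with $\e_R(\fa)=\e_R(\fb)$. Let $t>0$ be an upper bound for $c_A(\fa)$ and $c_A(\fb)$, and let $W=t^d\e_R(\fa)$. Then
\[
\limsup_{u\to1}\ t^d(1-u)^d\left[H(\fa^\bullet\cap\fb^\bullet;u)-H(\fa^\bullet;u)\right]\leq\sqrt{W^2-V_A^2}.
\]
\end{Proposition}

\begin{proof}
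Let $\fc_\bullet$ be the filtration of Lemma \ref{threshold}(2). For $i,j\geq0$, let
\[
m_{ij}=\lambda_R\left(\frac{\fa^i\cap\fb^j}{(\fa^{i+1}\cap\fb^j)+(\fa^i\cap\fb^{j+1})}\right).
\]
For each $M$, the ring $A/\m^MA$ is a finite dimensional vector space over a coefficient field of $R/\m^M$. Any two flags in such a space have a common adapted basis. Counting basis elements for $M\gg0$, one coefficient at a time, we find
\begin{align*}
H_1&:=H(\fa^\bullet;u)=\sum m_{ij}u^i,& H_3&:=H(\fc_\bullet;\sqrt u)=\sum m_{ij}u^{(i+j)/2},\\
H_2&:=H(\fb^\bullet;u)=\sum m_{ij}u^j,& H_4&:=H(\fa^\bullet\cap\fb^\bullet;u)=\sum m_{ij}\max\{u^i,u^j\}.
\end{align*}
Write $u^i-u^j=(u^{i/2}-u^{j/2})(u^{i/2}+u^{j/2})$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
2H_4-H_1-H_2=\sum m_{ij}|u^i-u^j|\leq\sqrt{(H_1+H_2)^2-4H_3^2}.
\end{equation}
As $u\to1$, both $t^d(1-u)^dH_1$ and $t^d(1-u)^dH_2$ tend to $W$. By Lemma \ref{threshold}(2) we have $c_A(\fc_n)\leq2t/n$. Since $(1-u)/(1-\sqrt u)\to2$, Lemma \ref{lower} gives
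\[
\liminf_{u\to1}\ t^d(1-u)^dH_3=\liminf_{u\to1}\ (2t)^d(1-\sqrt u)^dH(\fc_\bullet;\sqrt u)\geq V_A.
\]
To conclude, multiply (\ref{CS}) by $t^d(1-u)^d/2$ and let $u\to1$.
\end{proof}

\begin{Theorem}\label{invariant}
Let $G$ be a finite group of $R$-algebra automorphisms of $A$, of any order. Then $V_A$ is the infimum of $c_A(\fa)^d\e_R(\fa)$ over the $G$-stable cofinite ideals $\fa$.
\end{Theorem}

\begin{proof}
Let $V^G$ be this infimum, so that $V^G\geq V_A$. Let $\fa$ be any cofinite ideal, let $t>c_A(\fa)$, and let $W=t^d\e_R(\fa)$. The ideals $I_eA$ are $G$-stable. Hence $c_A(g\fa)=c_A(\fa)$ and $\e_R(g\fa)=\e_R(\fa)$ for all $g\in G$.

The ideals $\fd_i=\bigcap_{g\in G}(g\fa)^i$ are $G$-stable, they form a filtration, and $c_A(\fd_i)\leq t/i$. The module $\fa^i/\fd_i$ embeds in $\bigoplus_g\fa^i/(\fa^i\cap(g\fa)^i)$. By (\ref{series}), this implies
\[
H(\fd_\bullet;u)\leq H(\fa^\bullet;u)+\sum_{g\in G}\left[H(\fa^\bullet\cap(g\fa)^\bullet;u)-H(\fa^\bullet;u)\right].
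\]
Apply Lemma \ref{lower} with $v=V^G$ to the left hand side, and Proposition \ref{close} to the right hand side. We get
\[
V^G\leq W+|G|\sqrt{W^2-V_A^2}.
\]
Since $W$ can be taken arbitrarily close to $V_A$, we conclude that $V^G\leq V_A$.
\end{proof}

\section{F-volume under finite extensions}\label{S4}

We keep the notation of Section \ref{S3}. We first compute $V_A$ for an arbitrary $A$. We then show that, for a crepant cover, it is the F-volume of the cover.

\begin{Theorem}\label{descent}
For every module-finite domain $A\supseteq R$, we have $V_A=[A:R]\Fvol(R,\Delta)$.
\end{Theorem}

\begin{proof}
Let $A\subseteq A'$ be a finite extension of domains, and let $\fa\subseteq A$ be cofinite. Then $c_{A'}(\fa A')\leq c_A(\fa)$ and $\e_R(\fa A')=[A':A]\e_R(\fa)$. Applying this also to $R\subseteq A$, we get
\[
\frac{V_{A'}}{[A':R]}\leq\frac{V_A}{[A:R]}\leq V_R.
\]
It therefore suffices to prove $V_A\geq[A:R]V_R$ after enlarging $A$. Let $K$ be the fraction field of $R$. Since $R$ is excellent, we may assume that $A$ is the integral closure of $R$ in a finite normal extension $L/K$. Let $G=\operatorname{Aut}(L/K)$, let $n=[L:K]$, and let $q_0=n/|G|$ be the inseparable degree.

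Let $\fb\subseteq A$ be a $G$-stable cofinite ideal. Set $M=n!$ and $\fa=\fb^M\cap R$. For $f\in\fb$, write
\[
\prod_{g\in G}(Z-gf)^{q_0}=Z^n+r_1Z^{n-1}+\cdots+r_n.
\]
The coefficients lie in $K\cap A=R$, and $r_i\in\fb^i$. Thus $r_i^{M/i}\in\fa$. Let $v$ be a valuation of $L$ that is non-negative on $A$. Since $f$ is a root of the polynomial, $iv(f)\geq v(r_i)$ for some $i$, and so $Mv(f)\geq v(\fa)$. Hence $\fb^M$ and $\fa A$ have the same integral closure. By Lemma \ref{threshold},
\[
c_A(\fb)^d\e_R(\fb)=c_A(\fa A)^d\e_R(\fa A)=n\fpt(\fa)^d\e(\fa)\geq nV_R.
\]
Theorem \ref{invariant} now gives $V_A\geq nV_R$.
\end{proof}

We recall the divisor of a map (see \cite{ST}). Let $B\subseteq B'$ be a finite extension of normal domains, with fraction fields $K\subseteq K'$. A non-zero $U\in\Hom_K(K',K)$ is a rational section of the rank one reflexive $B'$-module $\Hom_B(B',B)$, so it has a divisor $D_U$ on $\Spec(B')$. The following rules can be checked in codimension one.
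\begin{itemize}
\item $D_U\geq0$ if and only if $U(B')\subseteq B$.
\item Precomposing $U$ with multiplication by $0\neq f\in K'$ adds $\Div(f)$ to $D_U$.
\item In a tower of extensions, $D_{U\circ U'}$ is the sum of $D_{U'}$ and the pullback of $D_U$.
\end{itemize}
For $R\subseteq F^e_*R$, pullback multiplies divisors by $q$. A non-zero map $\varphi$ lies in $\CC_e(R,\Delta)$ if and only if $D_\varphi\geq(q-1)\Delta$.

The next lemma uses the transposition of maps from \cite{ST}, in the same way as \cite{CST,CR}. What matters for us is that the element $z$ does not depend on $e$.

\begin{Lemma}\label{compare}
Under the assumptions of Theorem \ref{A}, the pair $(S,\Delta_S)$ is strongly F-regular, and there is $0\neq z\in R$ such that, for all $e$,
\[
zI_e(S,\Delta_S)\subseteq I_e(R,\Delta)S\qquad\text{and}\qquad zI_e(R,\Delta)S\subseteq I_e(S,\Delta_S).
\]
\end{Lemma}

\begin{proof}
Let $K\subseteq L$ be the fraction fields. Composition with $T$ identifies $\Hom_L(F^e_*L,L)$ with $\Hom_K(F^e_*L,K)$. Hence, for $0\neq\varphi\in\CC_e(R,\Delta)$, there is a unique $L$-linear map $\varphi'$ with
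\begin{equation}\label{transpose}
T\circ\varphi'=\varphi\circ F^e_*T.
\end{equation}
Taking divisors gives $D_{\varphi'}+qD_T=D_T+\pi^*D_\varphi$. Thus $D_{\varphi'}\geq(q-1)\Delta_S$, and $\varphi'\in\CC_e(S,\Delta_S)$.

Since $T(\n)\subseteq\m$, equation (\ref{transpose}) shows that $T(I_e(S,\Delta_S))\subseteq I_e(R,\Delta)$. As $T$ kills no non-zero ideal of $S$, it follows that $(S,\Delta_S)$ is strongly F-regular. The $K$-bilinear form $T(xy)$ on $L$ is non-degenerate. Choosing dual bases and clearing denominators, we find $s_i,s_i'\in S$ and $0\ne z_1\in R$ with $z_1f=\sum_iT(s_i'f)s_i$ for all $f\in S$. Therefore $z_1I_e(S,\Delta_S)\subseteq I_e(R,\Delta)S$.

Next, $T:S\to R$ is onto. Indeed, choose $f\in S$ with $T(f)\neq0$, and then choose $e$ and $\varphi\in\CC_e(R,\Delta)$ with $\varphi(F^e_*T(f))=1$. By (\ref{transpose}), $T(\varphi'(F^e_*f))=1$.

Finally, let $0\ne z_2\in R$ vanish on the support of $\Delta$, and let $0\neq\psi\in\CC_e(S,\Delta_S)$. We have
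\[
D_{T\circ\psi}=D_\psi+qD_T\geq(q-1)\pi^*\Delta.
\]
If $0\neq r\in R(\lceil(q-1)\Delta\rceil)$, then $\Div(z_2r)\geq-(q-1)\Delta$, and so $T(\psi(F^e_*(z_2r)))\in R$. This means that $F^e_*r\mapsto T(\psi(F^e_*(z_2r)))$ belongs to $\CC_e(R,\Delta)$. Let $f\in I_e(R,\Delta)$. Applying the above to $s\psi$, we get $T(s\psi(F^e_*(z_2f)))\in\m$ for all $s\in S$. Since $T$ is onto, $\psi(F^e_*(z_2f))$ is not a unit. Hence $z_2f\in I_e(S,\Delta_S)$, and we may take $z=z_1z_2$.
\end{proof}

\begin{Theorem}\label{degree}
Let $(R,\m,k)\subseteq(S,\n,l)$ be a finite extension of normal local domains, with $(R,\Delta)$ strongly F-regular. Let $0\neq T\in\Hom_R(S,R)$ be such that $T(\n)\subseteq\m$ and $\Delta_S=\pi^*\Delta-D_T\geq0$. Then $[l:k]\Fvol(S,\Delta_S)=[S:R]\Fvol(R,\Delta)$.
\end{Theorem}

\begin{proof}
Let $\fb\subseteq S$ be $\n$-primary. By Lemmas \ref{fpt} and \ref{compare}, its F-pure threshold with respect to $(S,\Delta_S)$ equals $c_S(\fb)$. Moreover, $\e_R(\fb)=[l:k]\e(\fb)$. Thus $[l:k]\Fvol(S,\Delta_S)=V_S$, and Theorem \ref{descent} applies.
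\end{proof}

\begin{Corollary}\label{separable}
Let $(R,\m,k)\subseteq(S,\n,l)$ be a finite, generically separable extension of normal local domains, with ramification divisor $\operatorname{Ram}$. If $(R,\Delta)$ is strongly F-regular and $\Delta_S=\pi^*\Delta-\operatorname{Ram}$ is effective, then $[l:k]\Fvol(S,\Delta_S)=[S:R]\Fvol(R,\Delta)$. This includes every extension that is \'etale in codimension one.
\end{Corollary}

\begin{proof}
Take $T$ to be the trace. Let $A$ be the integral closure of $R$ in a Galois closure. An element of $\n=\sqrt{\m S}$ has all its conjugates in $\sqrt{\m A}$. Its trace therefore lies in $\sqrt{\m A}\cap R=\m$.
\end{proof}

\begin{Remark}
For inseparable extensions, the condition $T(\n)\subseteq\m$ cannot be dropped. Let $R=k[[x^p]]\subseteq S=k[[x]]$, let $\Delta=0$, and let $T$ generate $\Hom_R(S,R)$. Then $\Delta_S=0$ and both F-volumes equal $1$, while the degree is $p$.
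\end{Remark}

\section{Uniform convergence and lower semi-continuity}\label{S5}

We first use the degree formula to express $\theta(P)$ as the F-volume of a closed point over a larger field. We then show that this F-volume is a uniform limit of lower semi-continuous functions. In this section all boundaries are obtained from $\Delta$ by pullback, and we omit them from the notation.

\subsection{Reduction to geometric points}

\begin{Proposition}\label{variable}
Let $(R,\m)$ be a normal local domain of dimension $d\geq1$, with $(R,\Delta)$ strongly F-regular, and let $S=R[[y]]$. Then $\Fvol(S)/(d+1)^{d+1}=\Fvol(R)/d^d$.
\end{Proposition}

\begin{proof}
Let $\fa$ be $\m$-primary, with $\tau=\fpt(\fa)$. The ideal $\fa^iS+(y^j)$ has multiplicity $i^dj\e(\fa)$. By Lemma \ref{base}(2), its F-pure threshold is at most $\tau/i+1/j$. Letting $i/j\to\tau/d$ proves the inequality $\leq$.

For the converse, let $\fb\subsetneq S$ contain the $N$-th power of the maximal ideal. Let $\fa_{n,j}\subseteq R$ be the ideal of coefficients of $y^j$ in the elements of $\fb^n\cap y^jS$. Then
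\[
\fa_{n,j}\fa_{n',j'}\subseteq\fa_{n+n',j+j'}\qquad\text{and}\qquad\lambda_S(S/\fb^n)=\sum_{j\geq0}\lambda_R(R/\fa_{n,j}).
\]
Moreover $\m^{Nn}\subseteq\fa_{n,j}$, and $\fa_{n,j}=R$ for $j\geq Nn$. For rational $u\geq0$, define
\[
\phi(u)=\inf\{\e(\fa_{n,j})^{1/d}/n\mid j/n=u\},
\]
where the unit ideal has multiplicity zero. The Minkowski inequality $\e(\fa\fa')^{1/d}\leq\e(\fa)^{1/d}+\e(\fa')^{1/d}$ of \cite{RS} shows that $\phi$ is convex. It vanishes for $u\geq N$.

Fix a rational number $u_0$ with $0<u_0<1/\fpt(\fb)$. Let $j/n=u_0$, and let $s=\lfloor(q-1)/j\rfloor$. For $q\gg0$ we have $ns>q\fpt(\fb)$, so that $\fb^{ns}\subseteq I_eS+(y^q)$. Since $js<q$, we get $\fa_{n,j}^s\subseteq\fa_{ns,js}\subseteq I_e$. As $I_e\neq R$ for infinitely many $e$, the ideal $\fa_{n,j}$ is proper. By Lemma \ref{fpt} we have $\fpt(\fa_{n,j})\leq1/j$. Hence $\phi(u_0)^d\geq u_0^d\Fvol(R)>0$.

Take a supporting line at $u_0$. This gives $a>0$ and $U>u_0$ such that $\phi(u)\geq a(U-u)$ for all $u$, with equality at $u_0$. By Lemma \ref{uniform},
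\[
\lambda_S(S/\fb^n)\geq\sum_{0\leq j\leq nU}\frac{a^d(nU-j)^d}{d!}-O(n^d).
\]
The function $U^{d+1}/(U-u_0)^d$ is minimal at $U=(d+1)u_0$. Therefore
\[
\e(\fb)\geq a^dU^{d+1}=\phi(u_0)^d\frac{U^{d+1}}{(U-u_0)^d}\geq u_0^{d+1}\frac{(d+1)^{d+1}}{d^d}\Fvol(R).
\]
Letting $u_0\to1/\fpt(\fb)$ completes the proof.
\end{proof}

From now on, $k$ is algebraically closed, $X=\Spec(R)$ is a normal variety over $k$ of dimension $d\geq1$, and $(R,\Delta)$ is strongly F-regular. A \emph{geometric point} is a point $x\in X(\Omega)$, where $\Omega\supseteq k$ is algebraically closed. We write $(R_x,\m_x)$ for the local ring of $X_\Omega$ at $x$, and $\lambda$ for length over it. A prime $P$ determines a geometric point $x_P$, with $\Omega$ an algebraic closure of $\kappa(P)$.

\begin{Proposition}\label{geometric}
The pair is strongly F-regular at every geometric point, and $\Fvol(R_{x_P})=d^d\theta(P)$ for all $P\in\Spec(R)$.
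\end{Proposition}

\begin{proof}
Let $\kappa=\kappa(P)$. For an F-finite field $\kappa'\supseteq\kappa$, let $O_{\kappa'}$ be the local ring of the normal variety $X_{\kappa'}$ at the rational point determined by $P$. The map $R_P\to O_\kappa$ is essentially smooth, with trivial residue field extension. So the completion of $O_\kappa$ is a $d$-dimensional power series ring over the completion of $R_P$. The first claim now follows from Lemma \ref{base}. Proposition \ref{variable} gives $\Fvol(O_\kappa)=d^d\theta(P)$. For $P=0$, we use here that a discrete valuation ring has F-volume $1$.

Let $\kappa'/\kappa$ be finite, possibly inseparable, so that $O_{\kappa'}=O_\kappa\otimes_\kappa\kappa'$. A non-zero functional $\kappa'\to\kappa$ induces a map $T:O_{\kappa'}\to O_\kappa$. It has $D_T=0$, and it sends the maximal ideal into the maximal ideal. Theorem \ref{degree} gives $\Fvol(O_{\kappa'})=\Fvol(O_\kappa)$. Every ideal of $R_{x_P}$ primary to the maximal ideal is extended from some such $O_{\kappa'}$, and extension preserves $\fpt$ and $\e$. Hence $\Fvol(R_{x_P})=\Fvol(O_\kappa)$.
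\end{proof}

\subsection{Approximation by ideals of bounded colength}

Fix a generically separable Noether normalization $k[t]=k[t_1,\ldots,t_d]\subseteq R$. A finitely generated torsion module $Q$ over $R\otimes_k\Omega$ is a quotient of $(\Omega[t]/(g))^{\oplus\mu}$ for some $\mu$ and some $g\neq0$. Hence, for every $x\in X(\Omega)$,
\begin{equation}\label{torsion}
\lambda(Q_x/\m_x^NQ_x)\leq\mu\deg(g)N^{d-1}.
\end{equation}
Apply this to the base change of the quotient of $F_*R$ by a free submodule of full rank. The number of generators of $\m_x$ is bounded, so Lemma \ref{uniform} holds for all the rings $R_x$ with a single constant $C$. Define
\[
v_N(x)=\inf\left\{d!\,\fpt(\fa)^d\left(\lambda(R_x/\fa)+CN^{d-1}\right)\ \middle|\ \m_x^N\subseteq\fa\subseteq\m_x\right\}.
\]
Then $v_N(x)\geq\Fvol(R_x)$.

Let $\fd\subseteq R\otimes_kR$ be the ideal of the diagonal. For $\ell\geq1$, let $\HH_{N,\ell}\to X$ parametrize the quotient algebras of $(R\otimes_kR)/\fd^N$ that are locally free of rank $\ell$. This scheme is projective over $X$, and it is empty for $\ell\gg0$. Its $\Omega$-points over $x$ are the ideals of $R_x$ of colength $\ell$ that contain $\m_x^N$.

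\begin{Lemma}\label{hilbert}
For each $\tau\geq0$, there is a closed subset of $\HH_{N,\ell}$ whose geometric points are the ideals with $\fpt(\fa)\leq\tau$. Consequently, $P\mapsto v_N(x_P)$ is lower semi-continuous on $X$.
\end{Lemma}

\begin{proof}
Let $\Spec(B)\subseteq\HH_{N,\ell}$ be open, with structure map $\rho:R\to B$ and universal ideal $\mathfrak A\subseteq R\otimes_kB$. Since $k$ and $\Omega$ are perfect, $\CC_e(R\otimes_k\Omega,\Delta)=\CC_e(R,\Delta)\otimes_k\Omega$. Let $\varphi\in\CC_e(R,\Delta)$, and let $g=\sum r_i\otimes b_i\in R\otimes_kB$. If $y$ is an $\Omega$-point over $x$, and $g_y$ is the specialization of $g$ at $y$, then
\[
\left(\varphi(F^e_*g_y)(x)\right)^q=\left(\sum\rho(\varphi(F^e_*r_i))^q\,b_i\right)(y).
\]
By (\ref{closed}), the condition $\fpt\leq\tau$ is the vanishing of the regular functions on the right, for all $e$, all $\varphi$ and all $g\in\mathfrak A^{\lfloor\tau q\rfloor+1}$. This proves the first claim.

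The fibers of $\HH_{N,\ell}\to X$ are Noetherian, so the infimum defining $v_N(x)$ is attained. Hence each set $\{P\mid v_N(x_P)\leq c\}$ is a finite union of images of closed sets under proper maps.
\end{proof}

To bound $v_N$ from above, we degenerate a given ideal to one that is almost a Frobenius power. Let $K$ be the fraction field of $R$. Choose $\zeta\in R$ with $K=k(t)(\zeta)$, let $f(t,Z)\in k[t][Z]$ be its minimal polynomial, and let $\delta=\frac{\partial f}{\partial Z}(t,\zeta)\neq0$. We have the classical containment $\delta R\subseteq k[t][\zeta]$. Since $f$ remains the minimal polynomial of $\zeta$ over $k(t)^{1/q}$, we also have $\delta R^{1/q}\subseteq k[t]^{1/q}[\zeta]$. Thus, for each $g\in R$, there are unique $g_\beta\in R$ with
\begin{equation}\label{expand}
\delta^qg=\sum_{\beta\in\{0,\ldots,q-1\}^d}g_\beta^q\,t^\beta.
\end{equation}
By separability, there is a unique $k$-algebra map $K\to K[[Y_1,\ldots,Y_d]]$ that lifts the identity and sends $t_i$ to $t_i+Y_i$. Write it as $g\mapsto\sum_\alpha\partial_\alpha(g)Y^\alpha$. These constructions commute with extension of the ground field, and they extend to $R_x$.

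Fix $0\ne w_0\in R$ vanishing on the support of $\Delta$. Given a geometric point $x$, let
\[
w=w_0\cdot(t_1-t_1(x))^2\qquad\text{and}\qquad h=\delta^2w.
\]
We call an ideal $\fb\subseteq R_x$ \emph{stable} if $h^{|\alpha|}\partial_\alpha(\fb)\subseteq\fb$ for all $\alpha$.

\begin{Lemma}\label{stable}
The powers of $\m_x$ are stable. For every $\m_x$-primary ideal $\fa$, there is a stable ideal $\fb$ with $\lambda(R_x/\fb)=\lambda(R_x/\fa)$ and $\fpt(\fb)\leq\fpt(\fa)$.
\end{Lemma}

\begin{proof}
We first check that $\delta^{2|\alpha|}\partial_\alpha(R)\subseteq R$ (cf.\ \cite{LP,AA}). Taylor expansion gives
\[
f(t+\delta^2Y,\zeta+\delta Z)=\delta^2\Big(Z+Z^2f_0+\sum_iY_if_i\Big),\qquad f_0,\ldots,f_d\in R[Y,Z].
\]
By Hensel's lemma,the last factor has a root $Z_0\in(Y)R[[Y]]$. We obtain a map $\Theta:k[t][\zeta]\to R[[Y]]$ with $\Theta(t)=t+\delta^2Y$ and $\Theta(\zeta)=\zeta+\delta Z_0$. The element $\Theta(\delta)$ is $\delta$ times a unit, so $\Theta$ extends to a map $R\to R[[Y]][1/\delta]$. Its image is integral over the normal domain $R[[Y]]$, and is therefore contained in it. By uniqueness, $\Theta(g)=\sum_\alpha\delta^{2|\alpha|}\partial_\alpha(g)Y^\alpha$. This proves the claim.

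For $\xi\in\Omega^d$, substituting $Y=w\xi$ gives an $\Omega$-algebra endomorphism
\[
\sigma_\xi(g)=\sum_\alpha h^{|\alpha|}\partial_\alpha(g)\,\xi^\alpha
\]
of $\widehat{R_x}$. It is congruent to the identity modulo $w\in\m_x^2$. Hence it is an automorphism, it acts trivially on each $\m_x^i/\m_x^{i+1}$, and it preserves each component of $\Delta$. In particular, it preserves splitting ideals and F-pure thresholds. Modulo an $\m_x$-primary ideal, $\sigma_\xi(g)$ is a polynomial in $\xi$. Since $\Omega$ is infinite, an $\m_x$-primary ideal preserved by all $\sigma_\xi$ is stable. This applies to the powers of $\m_x$.

Choose $M$ with $\m_x^M\subseteq\fa$. The maps $\sigma_\xi$ form an irreducible family in $\operatorname{GL}(R_x/\m_x^M)$ that contains the identity. They therefore generate a closed connected subgroup \cite[Proposition 2.2]{Borel}, which is unipotent. This group acts on the set of ideals $\fb\supseteq\m_x^M$ with $\lambda(R_x/\fb)=\lambda(R_x/\fa)$ and $\fpt(\fb)\leq\fpt(\fa)$. By Lemma \ref{hilbert}, that set is a non-empty closed subset of a projective scheme. Borel's fixed point theorem \cite[Theorem 10.4]{Borel} provides the required ideal.
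\end{proof}

\begin{Theorem}\label{convergence}
There is a constant $C'$ such that, for all geometric points $x$ and all $n\geq1$,
\[
\Fvol(R_x)\leq v_{n^{d+1}}(x)\leq\left(1+\frac dn\right)^d\left(\Fvol(R_x)+\frac{C'}n\right).
\]
In particular, $v_{n^{d+1}}(x)$ converges to $\Fvol(R_x)$ uniformly in $x$.
\end{Theorem}

\begin{proof}
Let $N=n^{d+1}$, and let $\fa$ be $\m_x$-primary, with $\tau=\fpt(\fa)$. For a power $q$ of $p$, set $M=\lceil n^d\tau q\rceil$. Apply Lemma \ref{stable} to $\fa^M$, and add $\m_x^{Nq}$ to the result. This gives a stable ideal $\fb\supseteq\m_x^{Nq}$ with $\lambda(R_x/\fb)\leq\lambda(R_x/\fa^M)$. Every $\m_x$-primary ideal has a reduction generated by $d$ elements, and hence has F-pure threshold at most $d$. By Lemma \ref{threshold},
\[
\fpt(\fb)\leq\frac\tau M+\frac d{Nq}\leq\frac{1+d/n}{n^dq}.
\]
Let $\fc=\{r\in R_x\mid r^q\in\fb\}$. Then $\m_x^N\subseteq\fc\subseteq\m_x$ and $\fc^{[q]}\subseteq\fb$. Since $\fc^{[q]}$ is a reduction of $\fc^q$, we have
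\begin{equation}\label{fptc}
\fpt(\fc)\leq(1+d/n)/n^d.
\end{equation}

We now bound the colength of $\fc$. Let $\epsilon=(q-1,\ldots,q-1)$. The operator $\partial_\epsilon$ is linear over $q$-th powers. For $0\leq j\leq2q-2$, the coefficient $\binom j{q-1}$ vanishes modulo $p$ unless $j=q-1$. So (\ref{expand}) gives
\[
g_\beta^q=\partial_\epsilon(t^{\epsilon-\beta}\delta^qg).
\]
If $g\in\fb$, stability implies $h^{d(q-1)}g_\beta^q\in\fb$, and hence $h^dg_\beta\in\fc$. The rule $F^e_*g\mapsto(h^dg_\beta)_\beta$ therefore defines an $R_x$-linear map
\[
F^e_*(R_x/\fb)\longrightarrow(R_x/\fc)^{\oplus q^d}.
\]
It sends $F^e_*t^\beta$ to $\delta h^d$ times the $\beta$-th basis vector. As the residue field is perfect, comparing lengths gives
\[
\frac{\lambda(R_x/\fb)}{q^d}\geq\lambda(R_x/\fc)-\lambda\left(R_x/(\m_x^N+\delta h^dR_x)\right).
\]
The element $\delta h^d$ is a product of a fixed number of factors, each equal to $\delta$, $w_0$ or $t_1-t_1(x)$. By (\ref{torsion}), the last length is at most $C_1N^{d-1}$, with $C_1$ independent of $x$ and $N$. Together with (\ref{fptc}), this yields
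\[
v_N(x)\leq\frac{(1+d/n)^d}{n^{d^2}}\,d!\left(\frac{\lambda(R_x/\fa^M)}{q^d}+(C+C_1)N^{d-1}\right).
\]
As $q\to\infty$, the quotient $d!\,\lambda(R_x/\fa^M)/q^d$ tends to $n^{d^2}\tau^d\e(\fa)$. Also, $N^{d-1}=n^{d^2-1}$. Taking the infimum over $\fa$ proves the upper bound, with $C'=d!(C+C_1)$.

Finally, the ideal generated by the $t_i-t_i(x)$ shows that $\Fvol(R_x)\leq d^d[R:k[t]]$ for all $x$. The convergence is therefore uniform.
\end{proof}

\begin{Theorem}\label{lsc}
The function $\theta$ is lower semi-continuous on $\Spec(R)$. If $Q\subseteq P$, then $\theta(P)\leq\theta(Q)$. Moreover, $\theta$ attains a positive minimum at a maximal ideal.
\end{Theorem}

\begin{proof}
By Proposition \ref{geometric} and Theorem \ref{convergence}, $d^d\theta$ is the uniform limit of the functions $P\mapsto v_{n^{d+1}}(x_P)$. These are lower semi-continuous by Lemma \ref{hilbert}, hence so is $\theta$. The second claim follows because every neighborhood of $P$ contains $Q$. By quasi-compactness, $\theta$ attains its minimum at some prime, and thus at any maximal ideal containing that prime. All values of $\theta$ are positive, as noted in Section \ref{S2}.
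\end{proof}

\begin{Remark}
Proposition \ref{close} shows that ideals which almost compute the F-volume are close to each other, but we do not prove that some filtration attains the infimum. We also do not know whether Theorem \ref{lsc} holds for every F-finite normal domain. The proof of Lemma \ref{stable} uses a Noether normalization of $R$, whereas Theorem \ref{A} has no such restriction.
\end{Remark}

\end{document}
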